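\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rs}{\mathbin{\widehat{+}}}

\begin{document}

\title{Convex polygons with few slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study point sets with few slopes. We show that a large convex $n$-gon with at most $Kn$ slopes has all but fewer than $2K$ of its vertices on one conic, which proves a conjecture of Elekes for points in convex position. We then find the exact range of a conjecture of Jamison for convex polygons: a large convex $n$-gon with $m<3n/2$ slopes is affinely equivalent to part of a regular $m$-gon, and this fails for $m=3n/2$. For arbitrary sets in general position, we prove Jamison's conjecture in a linear range $m\le(1+\varepsilon)n$.
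\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $P$ be a set of $n$ points in the real plane, and let $m$ be the number of slopes of the line segments joining two of them. Answering a question of Scott \cite{Scott}, Ungar proved that $m\ge 2\lfloor n/2\rfloor$ unless $P$ is collinear \cite{Ungar}. The set $P$ is in \emph{general position} if no three of its points are collinear. In this case, Jamison showed that $m\ge n$, with equality only for the affine images of the regular $n$-gon \cite{Jamison}.

Two conjectures describe what should happen above the minimum.
\begin{itemize}
\item \emph{Jamison's conjecture} (see \cite{Jamison} and the introduction of \cite{Pilatte}). There is a constant $C$ such that, if $P$ is in general position and $m\le 2n-C$, then $P$ is affinely equivalent to $n$ of the vertices of a regular $m$-gon.
\item \emph{Elekes's conjecture} (see \cite{Elekes} and \cite[Chapter 7]{BMP}). For all $K$ and $s$, if $m\le Kn$ and $n$ is large enough, then $s$ points of $P$ lie on a possibly degenerate conic.
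\end{itemize}

Slopes in convex polygons also appear in representation theory. In \cite{BGMS}, Barnard, Gunawan, Meehan and Schiffler identify the line segments of a convex polygon with the vertices of an Auslander--Reiten quiver of type $\mathbb{A}$. The arrows are pivots, the translation moves both endpoints of a segment, and the slope increases along every arrow. They use this to obtain a stability function for which all indecomposable representations are stable. We use a related elementary fact to count: crossing segments are not parallel. If there are few slopes, then this forces many parallel segments to be close to each other in the polygon. Close parallel segments yield a small set of lines in space with many intersections, and by the theorem of Guth and Katz \cite{GK} many of these lines lie on a quadric. This gives our first result.

\begin{thmIntro}[Theorem \ref{thm 1}]\label{thm A}
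There is a constant $c>0$ such that a convex $n$-gon with at most $s$ vertices on any conic has at least $c\min(n^{4/3},\,n^2/s)$ slopes.
\end{thmIntro}

In particular, Elekes's conjecture holds for points in convex position. The conjecture was known for points on the graph of a polynomial \cite{Elekes} and, more generally, on an algebraic curve of bounded degree \cite{ESz,RSZ}. Theorem~\ref{thm A} has the same exponent $4/3$ as \cite{RSZ}, and it does not assume that the points lie on such a curve.

The conic in fact contains almost all the vertices.

\begin{thmIntro}[Theorem \ref{thm 2}]\label{thm B}
Let $n$ be sufficiently large and $K\le n^{1/1000}$. If a convex $n$-gon has at most $Kn$ slopes, then fewer than $2K$ of its vertices lie off a single conic.
\end{thmIntro}

For integers $K$, there are polygons with $2K-2$ vertices off the conic, see Example~\ref{ex stray}.

We then turn to Jamison's conjecture. In the form stated above it is false, for a simple reason: the standard extremal set in Kneser's addition theorem, placed on a circle, has $3n/2$ slopes (Example~\ref{ex cosets}). For convex polygons, we show that the conjecture holds right up to this example, and that a weaker conclusion holds in the whole conjectured range.

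\begin{thmIntro}[Theorem \ref{thm 3}]\label{thm C}
There are constants $C$ and $n_0$ such that the following holds for every convex $n$-gon with $m$ slopes.
\begin{enumerate}
\item If $m\le 2n-C$, then the polygon is inscribed in an ellipse.
\item If $m<3n/2$ and $n\ge n_0$, then its vertices are affinely equivalent to $n$ of the vertices of a regular $m$-gon.
\end{enumerate}
Part (1) fails for $m\le 2n-2$, and part (2) fails for $m=3n/2$.
\end{thmIntro}

The counting argument also works for polygons whose vertices are replaced by clusters of points. This allows us to drop the convexity assumption when $m$ is close to $n$.

\begin{thmIntro}[Theorem \ref{thm 4}]\label{thm D}
There is a constant $\varepsilon>0$ such that every set of $n\ge3$ points in general position with $m\le(1+\varepsilon)n$ slopes is affinely equivalent to $n$ of the vertices of a regular $m$-gon.
\end{thmIntro}

The best earlier results that we know are due to Pilatte \cite{Pilatte}. He proved the case $m=n+1$ for $n\ge 7$, and he deduced the case of bounded $m-n$ and large $n$ from the structure theorem of Green and Tao for sets with few ordinary lines \cite{GT}. Adding the $m$ points at infinity to $P$ produces a set with $n(m-n+1)$ ordinary lines. In the range of Theorem~\ref{thm D} this number is quadratic in $n$, so that structure theorem does not apply.

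Two questions are left unanswered. We do not prove Elekes's conjecture for arbitrary point sets. Also, our $\varepsilon$ is very small, and for non-convex sets we do not decide Jamison's conjecture between $(1+\varepsilon)n$ and $3n/2$.

Several of our tools are borrowed. Turning pairs of points into lines in space follows Elekes and Sharir \cite{ESh}, and the gain from counting only nearby pairs is the proximity method of Solymosi and Zahl \cite{SZ}. Lemma~\ref{lem incidence} adapts an argument of Elekes, Nathanson and Ruzsa \cite{ENR}. Lemma~\ref{lem additive} combines arguments of Lev \cite{Lev} and Freiman \cite{Freiman}. Section~\ref{sect 6} uses the allowable sequences of Goodman and Pollack \cite{GP} and a count due to Alon and Gy\H{o}ri \cite{AG}.

Section~\ref{sect 2} recalls pivots and defines thick polygons. In section~\ref{sect 3}, we pass to lines in space and prove Theorem~\ref{thm A}. Section~\ref{sect 4} deals with the points off the conic and contains the proof of Theorem~\ref{thm B}. We prove Theorem~\ref{thm C} in section~\ref{sect 5} and Theorem~\ref{thm D} in section~\ref{sect 6}.

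\section{Slopes and pivots}\label{sect 2}

In this section, we fix the notation and record how slopes behave under pivots.

\subsection{Slopes}
For a finite set $P\subset\RR^2$, let $m(P)$ be its number of slopes, the vertical one included. A \emph{conic} is the zero set of a nonzero polynomial of degree at most two, and $s(P)$ denotes the largest number of points of $P$ on a conic. Convex polygons are strictly convex and are identified with their vertex sets.

Suppose that $P$ is in general position. Then a conic through five points of $P$ is nondegenerate. Moreover,
\begin{equation}\label{eq unique}
\text{for each $a\in P$ and each slope, at most one $b\in P\setminus\{a\}$ gives $ab$ that slope.}
\end{equation}

\begin{thm}[\cite{Jamison}]\label{thm jamison}
A set $P$ of $n\ge3$ points in general position has $m(P)\ge n$. Equality holds only if $P$ is an affine image of the regular $n$-gon.
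\end{thm}

\subsection{The translation quiver of a polygon}
Let $\gamma(a,b)$ be the oriented segment from a vertex $a$ to a vertex $b$ of a convex polygon. Following \cite{BGMS}, a \emph{pivot} replaces one endpoint by its counterclockwise neighbor. The segments and pivots form a translation quiver, whose inverse translation pivots both endpoints once. Every pivot turns the segment counterclockwise. We need the following related fact.

\begin{lemma}\label{lem pivot}
Let $a,a',b,b'$ be distinct vertices of a convex polygon.
\begin{enumerate}
\item If their counterclockwise order is $a,a',b,b'$, then $ab$ and $a'b'$ are not parallel.
\item If their counterclockwise order is $a,a',b',b$ and $ab$ is parallel to $a'b'$, then $b'-a'$ is a positive multiple of $b-a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Pivoting from $\gamma(a,b)$ to $\gamma(a,b')$ and then to $\gamma(a',b')$ turns the segment through two angles of the triangle with vertices $a$, $b'$ and $ab\cap a'b'$. Their sum lies strictly between $0$ and $\pi$.

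(2) If the multiple were negative, then the segments $aa'$ and $bb'$ would cross. But they are opposite sides of a convex quadrilateral.
\end{proof}

\begin{remark}
If the polygon is a convex realization of the polygon $P(Q)$ of \cite{BGMS}, with $Q$ of type $\mathbb{A}_{n-1}$, then $m(P)$ is the number of values that the stability function of \cite[Theorem B]{BGMS} takes on the indecomposable representations of $Q$. So our results also describe those stability functions of this form that take few values.
\end{remark}

\subsection{Thick polygons}
The next definition is the convex clustering of B\'ar\'any and Valtr \cite{BV}.

\begin{definition}
A \emph{thick $r$-gon of width $w$} is a sequence $V_1,\dots,V_r$ of $r\ge3$ disjoint sets of $w$ points each, called \emph{clusters}, such that every choice of points $p_i\in V_i$ gives the vertices $p_1,\dots,p_r$ of a convex polygon in counterclockwise order.
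\end{definition}

A convex $n$-gon is a thick $n$-gon of width $1$. Lemma~\ref{lem pivot} applies to any four points from four different clusters.

\section{A three-dimensional model for parallel segments}\label{sect 3}

In this section, we show that a set with few slopes which contains a large thick polygon has many points on a conic.

\subsection{Lines in space}
A \emph{regulus} is a smooth doubly ruled quadric surface. The following is the case $k=2$ of \cite[Theorem 1.2]{GK}. The projective statement follows from the affine one by sending a generic plane to infinity.

\begin{thm}[Guth--Katz]\label{thm GK}
There is a constant $C_0$ with the following property. Given at most $M$ lines in $\RR\mathbb{P}^3$, with at most $\sqrt M$ of them in any plane or regulus, at most $C_0M^{3/2}$ points lie on two or more of the lines.
\end{thm}

\begin{definition}
Two pairs $(a,a'),(b,b')\in P\times P$ are \emph{linked} if $a\ne b$ and $b'-a'$ is a positive multiple of $b-a$. For $E,F\subset P\times P$, let $I(E,F)$ be the number of elements of $E\times F$ whose two entries are linked.
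\end{definition}

\begin{prop}\label{prop lines}
Let $P$ be in general position, and let $E,F\subset P\times P$ be disjoint sets with $|E|+|F|\le M$, where $M\ge16$. If
\[I(E,F)-I(E,E)-I(F,F)>C_0M^{3/2},\]
then $s(P)>\sqrt M/2$.
\end{prop}

\begin{proof}
Let $\ell(a,a')$ be the projective line through the points $(a,0)$ and $(a',1)$ of $\RR^2\times\RR$. Let $\Omega$ be the complement in $\RR\mathbb{P}^3$ of the slab $\RR^2\times[0,1]$. Two distinct lines $\ell(a,a')$ and $\ell(b,b')$ meet at height $z$ if and only if
\[(1-z)(b-a)+z(b'-a')=0,\]
and they meet at infinity if and only if $b'-a'=b-a$. Hence they meet in $\Omega$ exactly when the two pairs are linked.

For $x\in\Omega$, let $e(x)$ and $f(x)$ be the numbers of lines through $x$ that come from $E$ and from $F$. Then
\[I(E,F)=\sum_x e(x)f(x),\qquad I(E,E)=\sum_x e(x)(e(x)-1),\]
and similarly for $I(F,F)$. All integers $e,f$ satisfy $ef\le 1+e(e-1)+f(f-1)$. Summing over the points with $e(x),f(x)\ge1$, we see that there are more than $C_0M^{3/2}$ such points. By Theorem~\ref{thm GK}, some plane or regulus contains more than $\sqrt M\ge4$ of the lines.

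A plane that contains one of the lines meets each of the levels $z=0$ and $z=1$ in a line. It therefore contains at most two points of $P$ on each level, and at most four of our lines. So we have found a regulus. It meets the level $z=0$ in a conic, which contains $a$ whenever the regulus contains $\ell(a,a')$. Since at most two lines of a regulus pass through any point, this conic contains more than $\sqrt M/2$ points of $P$.
\end{proof}

\subsection{Counting along translation orbits}

\begin{prop}\label{prop thick}
There are constants $C_1,c_1>0$ with the following property. Let $P$ be a set in general position that contains a thick $r$-gon of width $w$. If $K\ge1$, $m(P)\le Krw$ and $r\ge C_1K^3$, then $s(P)\ge c_1rw/K$.
\end{prop}

\begin{proof}
Write $m=m(P)$. Fix $\eta>0$ with $4\eta+2C_0\sqrt\eta<1/32$, and put $C_1=33/\eta$. Let
\[L=\lfloor \eta r/K^2\rfloor,\qquad h=\lfloor r/(2L)\rfloor,\qquad \beta=Lw,\qquad N=h\beta.\]
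Then
\begin{equation}\label{eq parameters}
L\ge 32K,\qquad \frac{K^2}{4\eta}\le h\le\frac{K^2}{\eta},\qquad N\ge \frac{rw}{4},\qquad m\le 4KN.
\end{equation}
Group the first $2hL$ clusters into \emph{blocks} $B_1,\dots,B_{2h}$ of $L$ consecutive clusters, so that each block has $\beta$ points. Let $X=B_1\cup\dots\cup B_h$ and $Y=B_{h+1}\cup\dots\cup B_{2h}$. Both sets have $N$ points.

Let $E$ be the set of pairs $(a,a')$ in a common block of $X$ such that the cluster of $a$ comes strictly before that of $a'$. Let $F$ be the set of pairs $(b,b')$ in a common block of $Y$ such that the cluster of $b$ comes strictly after that of $b'$. Thus $E$ moves one endpoint of a segment forward and $F$ moves the other one backward. We have $|E|,|F|\le N\beta/2$, and we put $M=N\beta\ge16$.

We first bound $I(E,F)$ from below. For $i\le h<j$, let $D_{ij}$ be the set of slopes of the segments from $B_i$ to $B_j$. The pairs $(i,j)$ fall into $2h-1$ orbits of the translation $(i,j)\mapsto(i+1,j+1)$. By Lemma~\ref{lem pivot}(1), the sets $D_{ij}$ along one orbit are pairwise disjoint. Therefore
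\[\sum_{i\le h<j}|D_{ij}|\le 2hm.\]
Consider the quadruples $(a,b,a',b')$ with $a,a'$ in a common block of $X$, with $b,b'$ in a common block of $Y$, and with $ab$ and $a'b'$ of equal slope. There are $N^2$ segments from $X$ to $Y$. By the Cauchy--Schwarz inequality and \eqref{eq parameters}, the number of these quadruples is at least
\[\frac{N^4}{2hm}\ge\frac{N^2\beta}{8K}.\]
By \eqref{eq unique}, at most $N^2w$ of them have $a,a'$ in the same cluster, and at most $N^2w$ have $b,b'$ in the same cluster. Since $2N^2w\le N^2\beta/(16K)$, at least $N^2\beta/(16K)$ quadruples involve four different clusters. By symmetry, half of those have $(a,a')\in E$. For these, Lemma~\ref{lem pivot}(1) gives $(b,b')\in F$, and Lemma~\ref{lem pivot}(2) shows that the two pairs are linked. Thus
\[I(E,F)\ge \frac{N^2\beta}{32K}.\]

Next we bound $I(E,E)$. If $(a,a'),(c,c')\in E$ lie in different blocks, then their cyclic order is $a,a',c,c'$, and they are not linked by Lemma~\ref{lem pivot}(1). If they lie in the same block and are linked, then $a,a',c$ determine $c'$ by \eqref{eq unique}. Hence $I(E,E)\le|E|\beta$. The same argument applies to $F$, so $I(E,E)+I(F,F)\le N\beta^2$.

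By \eqref{eq parameters} and the choice of $\eta$,
\[\frac{N\beta^2+C_0M^{3/2}}{N^2\beta}=\frac1h+\frac{C_0}{\sqrt h}\le\frac{4\eta+2C_0\sqrt\eta}{K}<\frac1{32K}.\]
So Proposition~\ref{prop lines} applies, and it gives
\[s(P)>\frac{\sqrt M}{2}=\frac{N}{2\sqrt h}\ge\frac{\sqrt\eta}{8}\cdot\frac{rw}{K}.\qedhere\]
\end{proof}

Clusters of one point give the first main theorem.

\begin{thm}\label{thm 1}
There is a constant $c>0$ such that every convex $n$-gon $P$ satisfies
\[m(P)\ge c\min\bigl(n^{4/3},\,n^2/s(P)\bigr).\]
\end{thm}

\begin{proof}
Let $K=m(P)/n$, so that $K\ge 1$ by Theorem~\ref{thm jamison}. If $n<C_1K^3$, then $m(P)>C_1^{-1/3}n^{4/3}$. Otherwise, Proposition~\ref{prop thick} with $r=n$ and $w=1$ gives $s(P)\ge c_1n^2/m(P)$.
\end{proof}

\section{Points off the conic}\label{sect 4}

In this section, we show that, up to a central symmetry, each point off a rich conic contributes about $n$ slopes of its own. Convexity is not needed until Theorem~\ref{thm 2}.

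\subsection{The group of a conic}\label{sect group}
Let $\Gamma$ be an ellipse, a hyperbola or a parabola. Choose complex affine coordinates $(x,y)$ in which $\Gamma$ is $xy=1$ in the first two cases and $y=x^2$ in the third. The coordinate $x$ identifies the complex points of $\Gamma$ with the group $G=\CC^*$, respectively $G=\CC$. We choose the coordinates so that the real points form the unit circle for an ellipse, $\RR^*$ for a hyperbola, and $\RR$ for a parabola.

Encode the slope of a vector $(\xi,\xi')$ by $-\xi/\xi'\in\CC\cup\{\infty\}$ if $G=\CC^*$, and by $\xi'/\xi$ if $G=\CC$. Then the chord through $u,v\in G$ has slope $uv$, respectively $u+v$. When we treat both cases together, we write $G$ additively. The set of slopes of a finite set $A\subset\Gamma$ is then
\[A\rs A=\{u+v\mid u,v\in A,\ u\ne v\}.\]
For a point $p=(\alpha,\beta)\notin\Gamma$, the slope of the segment from $p$ to $u\in G$ is
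\begin{equation}\label{eq phi}
\phi_p(u)=\frac{u(u-\alpha)}{\beta u-1}\quad\text{if }G=\CC^*,\qquad\quad
\phi_p(u)=u+\alpha+\frac{\alpha^2-\beta}{u-\alpha}\quad\text{if }G=\CC.
\end{equation}
In both cases $\phi_p$ is a rational function of degree two.

\begin{definition}
A point is \emph{stray} if it is not on $\Gamma$ and is not the center of $\Gamma$. Two points are \emph{opposite} if they are exchanged by the reflection in the center. For a parabola there is no center, and no two points are opposite.
\end{definition}

For stray points $p\ne q$, consider the following curves in $G^2$, with denominators cleared:
\[Z_p=\{(u,v)\mid\phi_p(u)=v\},\qquad Z_{p,q}=\{(u,v)\mid\phi_p(u)=\phi_q(v)\}.\]
The first is irreducible of degree two, and the second has degree at most three. By a \emph{coset} we mean a coset of a connected one-dimensional algebraic subgroup of $G^2$. For $G=\CC$ these are the lines. For $G=\CC^*$ they are the curves $\{(\lambda z^i,\mu z^j)\mid z\in\CC^*\}$ with $i,j$ coprime.

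\begin{lemma}\label{lem coset}
Let $p\neq q$ be stray points. Then $Z_p$ is not a coset. If $p$ and $q$ are not opposite, then no irreducible component of $Z_{p,q}$ is a coset.
\end{lemma}

\begin{proof}
Write $p=(\alpha,\beta)$ and $q=(\alpha',\beta')$. Suppose first that $G=\CC^*$. If $Z_p$ is a coset, then $\phi_p$ is a monomial. This forces $\alpha=\beta=0$, so $p$ is the center, which is excluded. If $Z_{p,q}$ contains a coset, then $\phi_p(\lambda z^i)=\phi_q(\mu z^j)$ identically, and comparing degrees gives $|i|=|j|=1$. Both functions fix $0$ and $\infty$, so $i=j$. Thus $\phi_p(u)=\phi_q(cu)$ for some $c\neq 0$, that is,
\[\frac{u-\alpha}{\beta u-1}=\frac{c^2u-c\alpha'}{c\beta'u-1}.\]
Both sides are nonconstant M\"obius maps whose denominators have the same constant term. Hence $c^2=1$, $\alpha=c\alpha'$ and $\beta=c\beta'$, so $q=\pm p$.

Now suppose that $G=\CC$. Since $\phi_p$ has a finite pole, $Z_p$ is not a line. If $Z_{p,q}$ contains a line, then $\phi_p(u)=\phi_q(\lambda u+\mu)$ with $\lambda\ne0$. The polynomial parts in \eqref{eq phi} give $\lambda=1$ and $\alpha=\alpha'+\mu$, and the poles give $\alpha=\alpha'-\mu$. So $\mu=0$ and $\alpha=\alpha'$, and then the residues give $\beta=\beta'$. Thus $p=q$.
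\end{proof}

\subsection{Curves and sets with small sumset}
We use the following special case of \cite[Theorem 1.3]{SSZ}. Let $\mathcal Q$ be a finite set of points and $\mathcal Z$ a finite set of curves of degree at most three in $\CC^2$. Suppose that any two of the points lie on at most $9$ of the curves, and that any two of the curves share at most $9$ of the points. Then the number of incidences is
\begin{equation}\label{eq SSZ}
O\bigl(|\mathcal Q|^{3/4}|\mathcal Z|^{2/3}+|\mathcal Q|+|\mathcal Z|\bigr).
\end{equation}

\begin{lemma}\label{lem incidence}
Let $Z\subset G^2$ be an irreducible curve of degree at most three that is not a coset. Let $A,U\subset G$ be nonempty finite sets with $|U+A|\le N$. Then
\[|Z\cap (U\times U)|=O\bigl(N^{3/2}|A|^{-2/3}+N^2|A|^{-2}\bigr),\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $H=\{g\in G^2\mid Z+g=Z\}$. We claim that $|H|\le9$. If $G=\CC$, then a nonzero element of $H$ would force $Z$ to be a line. If $G=\CC^*$, let $f$ be an irreducible equation of $Z$. Since $Z$ is not a coset, $f$ has three monomials whose exponent vectors are not collinear. Their differences $e_1,e_2$ satisfy $0<|\det(e_1,e_2)|\le9$. An element $g\in H$ multiplies $f$ by a scalar, so $g^{e_1}=g^{e_2}=1$, and this system has $|\det(e_1,e_2)|$ solutions. The claim follows.

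Let $\mathcal Q=(U+A)\times(U+A)$ and $\mathcal Z=\{Z+g\mid g\in A\times A\}$. There are at least $|A|^2/9$ and at most $|A|^2$ curves in $\mathcal Z$, and each contains at least $|Z\cap(U\times U)|$ points of $\mathcal Q$. By B\'ezout's theorem, two of the curves share at most $9$ points.

Split $\mathcal Q$ into at most $9$ parts, so that no two points in the same part differ by an element of $H$. If two points $z\neq z'$ of one part lie on $Z+g$, then $z-g$ lies on the two distinct curves $Z$ and $Z+z-z'$. This leaves at most $9$ values of $g$. Applying \eqref{eq SSZ} to each part, we get
\[|A|^2\,|Z\cap(U\times U)|=O\bigl(N^{3/2}|A|^{4/3}+N^2+|A|^2\bigr).\]
The lemma follows because $|A|\le N$.
\end{proof}

\subsection{Counting stray points}
From now on, $\kappa=1/1000$.

\begin{prop}\label{prop stray}
Let $P$ be a set of $n$ points in general position, with $n$ sufficiently large and $m=m(P)\le n^{1+\kappa}$. Let $\Gamma$ be a conic such that $A=P\cap\Gamma$ has at least $n^{1-2\kappa}$ points. Let $j$ be the largest size of a set of stray points of $P$, no two of which are opposite. Then
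\begin{enumerate}
\item $|\phi_p(A)\cap(A\rs A)|\le n^{0.9}$ for every stray point $p$;
\item $|P\setminus\Gamma|\le 2j+1$ and $m\ge(j+1)n-n^{0.91}$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $|A+A|\le m+|A|\le2n^{1+\kappa}\le 2n^{3\kappa}|A|$. Pl\"unnecke's inequality \cite[Section 6.5]{TV} states that $|A+A|\le\lambda|A|$ implies $|A+A+A|\le\lambda^3|A|$. So $|A+A+A|\le 8n^{1+9\kappa}$, and the set $U=A\cup(A+A)$ satisfies $|U+A|\le10n^{1+9\kappa}$. With this value of $N$, the bound in Lemma~\ref{lem incidence} is $O(n^{5/6+15\kappa})=O(n^{0.85})$.

By Lemma~\ref{lem coset}, we may apply this bound to $Z_p$, which proves (1). We may also apply it to the at most three components of $Z_{p,q}$. This gives
\[|\phi_p(A)\cap\phi_q(A)|\le n^{0.9}\]
for distinct stray points $p,q$ that are not opposite.

The inequality $|P\setminus\Gamma|\le2j+1$ follows from the definition of $j$. Let $i=\min(j,\lceil n^{4\kappa}\rceil)$, and choose stray points $p_1,\dots,p_i\in P$, no two of them opposite. The sets $A\rs A,\phi_{p_1}(A),\dots,\phi_{p_i}(A)$ consist of slopes of $P$. By \eqref{eq unique}, the first has at least $|A|-1$ elements and each of the others has $|A|$ elements. Subtracting the pairwise intersections, we obtain
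\begin{equation}\label{eq union}
m\ge(i+1)|A|-1-i^2n^{0.9}\ge(i+1)|A|-5n^{0.908}.
\end{equation}
If $i\ge n^{4\kappa}$, then the right hand side exceeds $n^{1+\kappa}$, which is impossible. Hence $i=j<n^{4\kappa}$. Substituting $|A|\ge n-2j-1$ in \eqref{eq union} completes the proof of (2).
\end{proof}

\begin{thm}\label{thm 2}
Let $n$ be sufficiently large and $K\le n^{\kappa}$. If $P$ is a convex $n$-gon with $m(P)\le Kn$, then there is a conic $\Gamma$ with $|P\setminus\Gamma|<2K$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop thick}, some conic $\Gamma$ contains at least $c_1n/K\ge n^{1-2\kappa}$ vertices. Proposition~\ref{prop stray} gives $j+1\le K+n^{-0.09}$, and therefore $|P\setminus\Gamma|\le2K-1+2n^{-0.09}<2K$.
\end{proof}

\begin{example}\label{ex stray}
Take a regular $2k$-gon with $k$ large. Choose $j$ pairs of opposite sides, and add one new vertex between each chosen side and the circumcircle, symmetrically with respect to the center. The result is a convex polygon with $n=2k+2j$ vertices. Opposite new vertices make the same slopes with the old ones, so
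\[m\le 2k+2kj+\tbinom{2j}{2}\le(j+1)n.\]
With $K=j+1$, every conic misses at least $2K-2$ vertices.
\end{example}

\section{Polygons with fewer than $2n$ slopes}\label{sect 5}

In this section, we classify convex polygons in the range of Jamison's conjecture. We begin with the examples that limit what can be true. Let $\mu_k\subset\CC$ be the group of $k$-th roots of unity. By section~\ref{sect group}, two chords of the unit circle are parallel if and only if their endpoints have the same product.

\begin{example}\label{ex cosets}
Let $k\ge3$, and let $u$ be a point of the unit circle that is not a root of unity. The convex polygon $P=\mu_k\cup u\mu_k$ has $n=2k$ vertices. Its set of slopes is $\mu_k\cup u\mu_k\cup u^2\mu_k$, so $m=3n/2$. An affine map taking $P$ into a regular polygon would take the unit circle to a circle, and hence be a similarity. Since $u$ is not a root of unity, there is no such map. So Jamison's conjecture fails at $m=3n/2$.
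\end{example}

\begin{example}\label{ex center}
Let $k\ge3$ be odd and $P=\mu_k\cup \sqrt{-1}\,\mu_k\cup\{0\}$. No two points of $P$ are opposite, so $P$ is in general position. The segment from $0$ to $v$ has slope $-v^2$, and this lies in $\pm\mu_k$, so it is already the slope of a chord. Thus $m=3k=3(n-1)/2$, although $P$ does not lie on a conic. Hence the first part of Theorem~\ref{thm 3} below does need convexity.
\end{example}

\subsection{Sets on a conic}

\begin{lemma}\label{lem open}
Let $A$ be a finite subset of a parabola, of a hyperbola, or of an open half of an ellipse cut off by a diameter. Then $m(A)\ge2|A|-4$.
\end{lemma}

\begin{proof}
Real numbers $x_1<\dots<x_a$ have at least $2a-3$ sums of two distinct terms, namely
\[x_1+x_2<\dots<x_1+x_a<x_2+x_a<\dots<x_{a-1}+x_a.\]
This settles the parabola. It also settles the half ellipse, where the sums of two arguments lie in an interval of length less than $2\pi$, and one branch of a hyperbola, where we take logarithms.

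Suppose that $A\subset\RR^*$ has elements of both signs. The larger of its two parts gives at least $|A|-3$ positive products. Products of one element from each part give at least $|A|-1$ negative values.
\end{proof}

\begin{lemma}\label{lem additive}
Let $G$ be $\CC$ or $\CC^*$, written additively, and let $A\subset G$ have $a\ge28$ elements. If $|A\rs A|<3a/2$, then there is a finite subgroup $H$ such that $A$ lies in a coset of $H$ and $A\rs A$ is a full coset of $H$.
\end{lemma}

\begin{proof}
For $x\in A-A$, let $A_x=\{y\in A\mid y+x\in A\}$. Write $x=b-b'$ with $b,b'\in A$. The sets $b+(A\setminus\{b\})$ and $b'+(A\setminus\{b'\})$ lie in $A\rs A$, so they share more than $a/2-2$ elements. Hence $|A_x|>a/2-2$.

By averaging, there is a $\sigma$ such that $B=A\cap(\sigma-A)$ has more than $2(a-1)/3$ elements. Then $|A_x\cap B|>a/6-8/3\ge2$. For $y\in A_x\cap B$, we can write
\[\sigma+x=(y+x)+(\sigma-y)\]
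with both terms in $A$. The two terms are equal only if $2y=\sigma-x$, and this equation has at most two solutions in $G$. Therefore
\begin{equation}\label{eq difference}
\sigma+(A-A)\subset A\rs A,
\end{equation}
and in particular $|A-A|<3a/2$.

It follows that the subsets $b-A$ and $b'-A$ of $A-A$ share more than $a/2$ elements, which improves our bound to $|A_x|>a/2$. Thus, for any $x,x'\in A-A$, there is a $y\in A_x\cap A_{x'}$, and $x-x'=(y+x)-(y+x')\in A-A$. So $H=A-A$ is a subgroup and $A$ lies in one of its cosets. Then $A\rs A$ also lies in a single coset, and it fills this coset by \eqref{eq difference}.
\end{proof}

\subsection{The classification}
We need one more known result, see \cite{BS}. There is a constant $C_2$ such that an irreducible curve of degree at most two in $(\CC^*)^2$ that is not a coset contains at most $C_2$ points whose coordinates are both roots of unity.

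\begin{thm}\label{thm 3}
There are constants $C$ and $n_0$ such that the following holds for every convex $n$-gon $P$ with $m=m(P)$.
\begin{enumerate}
\item If $m\le2n-C$, then $P$ lies on an ellipse.
\item If $m<3n/2$ and $n\ge n_0$, then $P$ is affinely equivalent to $n$ of the vertices of a regular $m$-gon.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Since $m\ge n$, the hypothesis gives $n\ge C$. By choosing $C$ large, we may therefore assume that $n$ is large. Propositions~\ref{prop thick} and~\ref{prop stray} give a conic $\Gamma$ with $j\le1$, so $A=P\cap\Gamma$ has $a\ge n-3$ points.

We may take $C>10$, and then $m<2a-4$. By Lemma~\ref{lem open}, the conic $\Gamma$ is an ellipse and $A$ is not contained in an open half of it. So the center of $\Gamma$ lies in the convex hull of $A$, and it is not a vertex of $P$.

Suppose that $P$ has a stray vertex $p$. The set $\phi_p(A)$ consists of $a$ slopes of $P$, so Proposition~\ref{prop stray}(1) gives
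\[|A\rs A|\le m-a+n^{0.9}\le n+3+n^{0.9}<3a/2.\]
By Lemma~\ref{lem additive}, in multiplicative notation, there are a finite group $H$ of roots of unity and a point $u_0$ such that $A\subset u_0H$ and the set of slopes of $A$ is $u_0^2H$. Every $u\in A$ with $\phi_p(u)\in u_0^2H$ gives a point with root of unity coordinates on the translate of $Z_p$ by $(u_0^{-1},u_0^{-2})$. By Lemma~\ref{lem coset}, this translate is not a coset, so there are at most $C_2$ such $u$. Hence
\[m\ge|H|+a-C_2\ge2n-6-C_2.\]
This is a contradiction if $C>C_2+6$. Thus $P=A$.

(2) For large $n$, part (1) shows that $P$ lies on an ellipse, which we may take to be the unit circle. By Lemma~\ref{lem additive}, $P$ lies in a coset of a subgroup of order $m$. This subgroup is $\mu_m$, and its cosets in the circle are regular $m$-gons.
\end{proof}

\begin{remark}
Example~\ref{ex cosets} shows that part (2) fails for $m=3n/2$. For part (1), add one vertex off the circumcircle to a regular $(n-1)$-gon, as in Example~\ref{ex stray}. The resulting polygon has $m\le 2n-2$, and for $n\ge6$ it does not lie on a conic. This completes the proof of Theorem~\ref{thm C}.
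\end{remark}

\section{Point sets in general position}\label{sect 6}

In this section, we show that a set with nearly the minimal number of slopes contains a large thick polygon, and we deduce Theorem~\ref{thm D}. Throughout, $P$ is a set of $n\ge 3$ points in general position, $m=m(P)$, and $u=m-n+1$.

\subsection{Rotating the direction of projection}
The $2m$ unit vectors that are perpendicular to a segment of $P$ cut the unit circle into $2m$ open arcs. Choose vectors $v_t$, for $t\in\ZZ/2m$, one in each arc, in counterclockwise order and with $v_{t+m}=-v_t$. Let $\rho_t(p)\in\{1,\dots,n\}$ be the \emph{rank} of $p$ when $P$ is sorted by increasing value of $\langle v_t,\cdot\rangle$.

The step from $t$ to $t+1$ passes one slope. Since no three points are collinear, the two endpoints of each segment of that slope have adjacent ranks and exchange them, while all other points keep their ranks. Hence
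\begin{equation}\label{eq sweep}
|\rho_{t+1}(p)-\rho_t(p)|\le1,\qquad \rho_{t+m}(p)=n+1-\rho_t(p).
\end{equation}
In any $m$ consecutive steps, each point moves exactly $n-1$ times and rests exactly $u$ times.

\begin{definition}
Let $2\le k\le n/2$. A point $p\in P$ is \emph{$k$-shallow} if $\rho_t(p)\le k$ for some $t$.
\end{definition}

\begin{lemma}\label{lem shallow}
At least $m-nu/(2k-2)$ points of $P$ are $k$-shallow.
\end{lemma}

\begin{proof}
Call a move \emph{outer} if the ranks before and after it both lie in $[1,k]$ or both lie in $[n+1-k,n]$. By \eqref{eq sweep}, the number of outer moves of a point during $m$ consecutive steps does not depend on the starting time. It is zero for a point that is not $k$-shallow.

For a $k$-shallow point, start at a time when its rank is at most $k$. After $m$ steps its rank is at least $n+1-k$, so it has made at least $n+1-2k$ moves that are not outer. It has therefore made at most $2k-2$ outer moves.

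At each step, consider the $2k$ points with rank in $[1,k]\cup[n+1-k,n]$. Except possibly for those of rank $k$ and $n+1-k$, each of them rests or makes an outer move. Let $n'$ be the number of $k$-shallow points. Summing over $m$ consecutive steps gives
\[m(2k-2)\le nu+n'(2k-2).\qedhere\]
\end{proof}

\begin{prop}\label{prop find}
Let $0<\varepsilon\le1/600$ and $n\ge3/\varepsilon$. If $m\le(1+\varepsilon)n$, then $P$ contains a thick $r$-gon of width $w$ with
\[r\ge\frac1{168\,\varepsilon}\qquad\text{and}\qquad rw\ge\frac n{168}.\]
\end{prop}

\begin{proof}
Let $k=\lceil3\varepsilon n\rceil$. Then $2u+1\le k\le4\varepsilon n\le n/2$. Since $m\ge n$, Lemma~\ref{lem shallow} gives at least $3n/4$ points that are $k$-shallow. For each of them, fix a time $t(p)$ with $\rho_{t(p)}(p)\le k$.

Partition $\ZZ/2m$ into $\lfloor 2m/(3k)\rfloor$ arcs, each with at least $3k$ and fewer than $6k$ elements, and assign each $k$-shallow point $p$ to the arc that contains $t(p)$. At the first time of an arc, all points assigned to it have rank at most $7k$, by \eqref{eq sweep}. So each arc receives at most $7k$ points.

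Call an arc \emph{heavy} if it receives at least $w=\lceil k/4\rceil$ points. The other arcs receive at most $m/6\le n/4$ points in total. So the heavy arcs receive at least $n/2$ points, and there are at least $n/(14k)$ of them. Since a cycle is $3$-colorable, we can choose $r\ge n/(42k)$ heavy arcs, no two of which are adjacent. Let $V_1,\dots,V_r$ consist of $w$ points from each chosen arc, in cyclic order. The two stated inequalities hold, and in particular $r\ge3$.

Let $p$ and $q$ lie in different sets $V_i$. The cyclic distance $\delta$ between $t(p)$ and $t(q)$ is at least $3k$. At time $t(q)+m$ the point $q$ has rank at least $n+1-k$, and this time is at distance $m-\delta$ from $t(p)$. By \eqref{eq sweep},
\[\rho_{t(p)}(q)\ge n+1-k-(m-\delta)=\delta-k-u+2>k\ge\rho_{t(p)}(p).\]
Thus, for every choice of points $p_i\in V_i$, the point $p_i$ is the unique minimizer of $\langle v_{t(p_i)},\cdot\rangle$ among $p_1,\dots,p_r$. The vectors $v_{t(p_i)}$ are in counterclockwise order. Hence $p_1,\dots,p_r$ are the vertices of a convex polygon in counterclockwise order.
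\end{proof}

\subsection{Jamison's conjecture in a linear range}

\begin{thm}\label{thm 4}
There is a constant $\varepsilon>0$ such that every set $P$ of $n\ge3$ points in general position with $m=m(P)\le(1+\varepsilon)n$ is affinely equivalent to $n$ of the vertices of a regular $m$-gon.
\end{thm}

\begin{proof}
Fix $0<\varepsilon_0\le1/600$ with $1/(168\,\varepsilon_0)\ge170^3C_1$. Suppose first that $m\le(1+\varepsilon_0)n$ and $n\ge n_1$, where $n_1$ is a sufficiently large constant.

The thick polygon of Proposition~\ref{prop find} satisfies $m\le170\,rw$ and $r\ge 170^3C_1$. By Proposition~\ref{prop thick} with $K=170$, some conic $\Gamma$ contains at least $c_1n/(168\cdot170)\ge n^{1-2\kappa}$ points of $P$. Since $m<2n-n^{0.91}$, Proposition~\ref{prop stray} shows that $P$ has no stray point. Thus $P$ consists of $A=P\cap\Gamma$ and possibly the center of $\Gamma$.

Put $a=|A|\ge n-1$, so that $m<3a/2$. By Lemma~\ref{lem open}, the conic is an ellipse, and we may take it to be the unit circle. By Lemma~\ref{lem additive}, there are $u_0$ and $m'\le m$ such that $A\subset u_0\mu_{m'}$ and the set of slopes of $A$ is $u_0^2\mu_{m'}$.

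Suppose that the center belongs to $P$. Then no two points of $A$ are opposite, because $P$ is in general position. As $a>m'/2$, this forces $m'$ to be odd. By \eqref{eq phi}, the segments from the center to the points $v\in A$ have the $a$ distinct slopes $-v^2$. None of them lies in $u_0^2\mu_{m'}$, since $-1\notin\mu_{m'}$. Hence $m\ge m'+a\ge2a$, a contradiction. So $P=A$ and $m'=m$, as required.

Finally, let $\varepsilon=\min(\varepsilon_0,1/n_1)$. If $n<n_1$, then $m\le(1+\varepsilon)n$ implies $m\le n$, and the result follows from Theorem~\ref{thm jamison}.
\end{proof}

\end{document}
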